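\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,bm}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{assum}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\Pol}{\mathcal P}
\newcommand{\GD}{\Gamma_{\mathrm D}}
\newcommand{\GN}{\Gamma_{\mathrm N}}
\newcommand{\Oh}{\Omega_h}
\newcommand{\bs}{\bm\sigma}
\newcommand{\bq}{\bm q}
\newcommand{\bn}{\bm n}
\newcommand{\bx}{\bm\xi}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Two-sided equilibrated flux error estimates and optimal adaptive refinement in defeaturing problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
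\maketitle

\begin{abstract}
An adaptive method for a domain with many small holes must decide both where to refine the mesh and which holes to take into account. For the Poisson problem with Neumann holes, Buffa, Grappein and V\'azquez proved the reliability of an equilibrated flux estimator on unfitted meshes. They assumed a bounded number of holes and two relations between hole size and mesh size, and they left efficiency open. We construct an estimator that is reliable without these three assumptions and keeps the constant one in front of the flux term. For separated holes with piecewise flat or rational boundaries it is also locally efficient. This holds in two and three dimensions, for every polynomial degree and without stabilization. The constants do not depend on the number of holes, on their sizes, or on how they cut the mesh. We also prove that a stabilized strategy combining mesh and geometric refinement converges at the best rate attainable on the exact geometry.
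\end{abstract}

\section{Introduction}
Engineering geometries often contain holes and notches much smaller than the part itself. Defeaturing fills them in before a PDE is solved. The domain becomes easier to mesh, but the resulting error has to be monitored together with the discretization error. A reliable and efficient estimator of the defeaturing error alone, evaluated on the exact solution of the simplified problem, was derived in \cite{BCV} and extended to several features in \cite{AC}. Discretization was added in \cite{BCVad} with a residual estimator, and in \cite{BCGVV} with an equilibrated flux. Buffa, Grappein and V\'azquez \cite{BGV} then treated the situation that arises inside an adaptive loop, where some features have been put back and cut through the mesh.

Their main result, \cite[Proposition 1]{BGV}, is an upper bound for the overall error. It rests on four assumptions: the number of features is bounded, a uniform extension operator exists, neglected features are at most comparable to the elements covering them, and included features are at least comparable to the elements they cut. Efficiency is left open there, and convergence of the adaptive strategy is studied only numerically.

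One obstacle to a lower bound is that the error and the discrete problem live on different domains. Another is that an element may have an arbitrarily thin intersection with the domain. For affine elements and holes no larger than the mesh size, two-sided estimates go back to \cite{CS}. On general trimmed meshes, \cite{BCVtrim} proves reliability independently of the cuts and observes efficiency numerically. The lower bounds we know for other unfitted methods are global for the ghost penalty term \cite{BHL}, rely on a large-element condition \cite{CLX}, or have constants depending on the cuts \cite{CG}. Optimal adaptive rates are known for a fictitious domain method with Lagrange multipliers \cite{BBSV} and for truncated unbounded domains \cite{CFG}. We know of no such result for defeaturing.

In this work we change the estimator of \cite{BGV} in two ways. The mesh, rather than the discrete problem, determines which features the estimator treats as boundaries. On cut patches, a small least-squares problem replaces the mixed problem. We obtain the following results.
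\begin{itemize}
\item The estimator is reliable for every finite element function, and of the four assumptions only the extension operator is needed (Proposition~\ref{p:rel}).
\item For separated features with piecewise flat or rational boundaries it is locally efficient up to data oscillation, uniformly in the features and the cuts (Proposition~\ref{p:eff}). Evaluating it on an auxiliary mesh removes the oscillation for polynomial sources, and yields two-sided bounds for general Lipschitz features (Corollary~\ref{c:aux}).
\item A combined adaptive strategy, with a ghost penalty and residual indicators, converges linearly and at the optimal rate (Proposition~\ref{p:opt}).
\end{itemize}
The main tool is a pointwise estimate. Even on the thinnest cut, the distance of a finite element function from a single polynomial is bounded by the maximal function of its error. The chain argument behind it is modeled on proofs of Poincar\'e inequalities in John domains \cite{HK}.

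Section~\ref{s:not} fixes the setting and Section~\ref{s:flux} defines the estimator, which is analyzed in Section~\ref{s:an}. Section~\ref{s:ad} treats the adaptive strategy. Section~\ref{s:ex} shows by two examples that the estimator of \cite{BGV} had to be modified. The technical lemmas are proved in the appendices.

\section{Notation and model problem}\label{s:not}
We write $(\cdot,\cdot)_\omega$ and $\|\cdot\|_\omega$ for the $L^2(\omega)$ product and norm, and $\langle\cdot,\cdot\rangle_\omega$ for the product on a surface. The polynomials of degree at most $r$ form the space $\Pol_r$, where $r\ge1$ is fixed.

The \emph{defeatured geometry} is a bounded Lipschitz polytope $\Omega_0\subset\mathbb R^d$, $d=2,3$, with a closed Dirichlet boundary $\GD$ of positive measure. The \emph{features} form a finite set $\F$ of Lipschitz domains $F\subset\Omega_0$, whose closures are disjoint from each other and from $\GD$. The exact geometry $\Omega=\Omega_0\setminus\bigcup_F\overline F$ is assumed to be a Lipschitz domain. We set
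$$\GN=\partial\Omega\setminus\GD,\qquad \delta_F=\diam F,\qquad \gamma_F=\partial F\cap\Omega_0,\qquad\gamma_{0,F}=\partial F\cap\partial\Omega_0 .$$
The unit normal $\bn$ points out of $\Omega$ on $\GN$ and out of $\Omega_0$ on $\gamma_{0,F}$. Given $f\in L^2(\Omega)$ and $g\in L^2(\GN)$, the model problem is to find $u\in H^1(\Omega)$ with $u=g_{\mathrm D}$ on $\GD$ and
\begin{equation}\label{e:pb}
(\nabla u,\nabla\phi)_\Omega=(f,\phi)_\Omega+\langle g,\phi\rangle_{\GN}\qquad\forall\phi\in H^1_{0,\GD}(\Omega).
\end{equation}

Our first assumption is also made in \cite{BGV}. Part (ii) only names the shape constants of the features. Extension operators as in part (i) are constructed in \cite{SW}.
\begin{assum}[Extension and shape]\label{a:1}
(i) Every $v\in H^1_{0,\GD}(\Omega)$ has an extension $Ev\in H^1_{0,\GD}(\Omega_0)$ with $\|\nabla Ev\|_{\Omega_0}\le C_E\|\nabla v\|_\Omega$.

(ii) For all $F\in\F$ and $v\in H^1(F)$, with mean value $\overline v$,
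$$\|v-\overline v\|_F\le C_\F\,\delta_F\|\nabla v\|_F,\qquad \|v\|_{\partial F}^2\le C_\F\big(\delta_F^{-1}\|v\|_F^2+\|v\|_F\|\nabla v\|_F\big).$$
\end{assum}
The second assumption is not needed for reliability.
\begin{assum}[Separated, piecewise regular features]\label{a:2}
There are $\kappa\in(0,1)$ and $m\in\mathbb N$ such that the following holds for every $F\in\F$.

(i) The sets $N_F=\{x\in\Omega_0:\dist(x,F)<\kappa\delta_F\}$ are pairwise disjoint, and $\dist(F,\GD)\ge\kappa\delta_F$.

(ii) For $x\in\overline{\gamma_F}$, the domain $\Omega$ coincides in $B(x,\kappa\delta_F)$ with the rotated epigraph of a $\kappa^{-1}$-Lipschitz function.

(iii) The set $\GN\cap\overline{N_F}$ is covered by at most $\kappa^{-1}$ \emph{faces} $\Sigma=\Phi(\hat S)\subset\overline{\GN}$. Here $\hat S$ is the reference $(d-1)$-simplex and $\Phi/\delta_F$ is $\kappa^{-1}$-bi-Lipschitz. Each face has a weight $\kappa\le W\le\kappa^{-1}$ such that $W\cdot(g-\partial_{\bn}p)\circ\Phi$ is a polynomial of degree at most $m$ for every $p\in\Pol_r$.
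\end{assum}
Condition (iii) covers polytopes with facewise polynomial $g$, and discs and balls with polynomial $g$. It also covers nondegenerate rational patches with $g=0$: take for $W$ the area element times a power of the denominator. Neither assumption involves the mesh or limits the number of features.

Let $\T$ be a conforming, shape-regular simplicial mesh of $\Omega_0$ that matches $\GD$. For $K\in\T$ let $h_K=\diam K$, and let $\omega_K$ be the union of the closed elements touching $K$. For a vertex $a$ let $\psi_a$ be its hat function, $\omega_a=\{x\in\Omega_0:\psi_a(x)>0\}$ and $h_a=\diam\omega_a$. We denote by $V_h$ and $V_h^0$ the continuous piecewise $\Pol_r$ functions equal to $g_{\mathrm D}$ and to $0$ on $\GD$. As in \cite{BGV}, we suppose that $V_h\neq\emptyset$. We also suppose that $g$, extended to the sets $\gamma_{0,F}$, belongs to $\Pol_r$ on every Neumann face of $\partial\Omega_0$.

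Throughout, $v_h\in V_h$ is \emph{arbitrary} and $e=u-v_h$. In particular, $v_h$ may be the partially defeatured solution $u_h^\star$ of \cite{BGV}, for any set of included features and any extension of the data.

Fix $\Lambda>0$ and, in each feature, a point $x_F$ lying on no mesh face. Let $K(x_F)$ be the element containing it. We call $F$ \emph{small} if $h_{K(x_F)}>\Lambda\delta_F$, and \emph{resolved} otherwise. Filling in the small features gives
$$\Oh=\Omega_0\setminus\bigcup_{F\text{ resolved}}\overline F,\qquad \Gamma_h=\partial\Oh\setminus\GD .$$
An element is \emph{active} if it meets $\Oh$. The symbols $\lesssim$ and $\simeq$ hide constants depending only on $\Omega_0$, $r$, $\Lambda$, the shape regularity, and the constants in the assumptions in force.

Touching elements have comparable sizes. Moreover, there is $c_0>0$ such that
\begin{equation}\label{e:nb}
\text{for $x\in\overline K$, every closed element meeting $B(x,c_0h_K)$ touches $K$.}
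\end{equation}
Indeed, $\sum_{a\in\overline K}\psi_a$ equals one on $K$ and is Lipschitz with constant $\lesssim h_K^{-1}$. If $K$ touches $F$ and $c_0h_K>\delta_F$, then \eqref{e:nb} shows that $K$ touches $K(x_F)$. Hence
\begin{equation}\label{e:res}
h_K\lesssim\delta_F\quad\text{whenever $K$ touches a resolved feature $F$.}
\end{equation}
Whenever Assumption~\ref{a:2} is used we take $\Lambda\ge\Lambda_0$, where $\Lambda_0\ge2/c_0$ depends only on $\Omega_0$ and the shape regularity. Then every element meeting $\overline{N_F}$ touches $K(x_F)$ if $F$ is small.

We extend $f$ to each feature so that
\begin{equation}\label{e:comp}
(f,1)_F+\langle g,1\rangle_{\gamma_{0,F}}=\langle g,1\rangle_{\gamma_F}.
\end{equation}
This is achieved by adding a constant to any given extension. It need not be the extension used to compute $v_h$. By \eqref{e:comp} there is $w_F\in H^1(F)$ with
$$(\nabla w_F,\nabla\phi)_F=(f,\phi)_F+\langle g,\phi\rangle_{\gamma_{0,F}}-\langle g,\phi\rangle_{\gamma_F}\qquad\forall\phi\in H^1(F).$$
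The function $w_F$ is never computed. Define the \emph{error field} $\bx=\bx(v_h)$ as $\nabla e$ in $\Omega$ and as $\nabla(w_F-v_h)$ in $F$. Adding the equations for the small features to \eqref{e:pb} gives, for $\phi\in H^1_{0,\GD}(\Oh)$,
\begin{equation}\label{e:R}
R_h(\phi):=(f,\phi)_{\Oh}+\langle g,\phi\rangle_{\Gamma_h}-(\nabla v_h,\nabla\phi)_{\Oh}=(\bx,\nabla\phi)_{\Oh}.
\end{equation}

\section{Error estimator via equilibrated flux reconstruction}\label{s:flux}
A vertex $a$ is \emph{cut} if $\overline{\omega_a}$ meets the closure of a resolved feature. At the other vertices we use the standard equilibration \cite{BS,EV15}. Let $\Pi$ be the elementwise $L^2$ projection onto $\Pol_r$. Let $m_a=R_h(\psi_a)/|\omega_a|$ if $a\notin\GD$, and $m_a=0$ otherwise. We choose $\bs_a$ in the Raviart--Thomas space of order $r+1$ on $\omega_a$ so as to minimize $\eta_a:=\|\bs_a+\psi_a\nabla v_h\|_{\omega_a}$ subject to
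\begin{equation}\label{e:unc}
\nabla\cdot\bs_a=\psi_a\Pi f-\nabla\psi_a\cdot\nabla v_h-m_a .
\end{equation}
The normal trace is $-\psi_ag$ on Neumann faces, free on Dirichlet faces containing $a$, and zero on the rest of $\partial\omega_a$. The choice of $m_a$ makes these data compatible.

For cut vertices and small features we use a functional of majorant type \cite{Repin},
$$L(\bq;G,\Gamma,\ell)=\|\nabla v_h+\bq\|_G^2+\ell^2\|f-\nabla\cdot\bq\|_G^2+\ell\,\|g+\bq\cdot\bn\|_\Gamma^2 .$$
At a cut vertex let $\Gamma_a=\Gamma_h\cap\{\psi_a>0\}$ and
$$\eta_a^2=\min_{\bq}L(\bq;\omega_a\cap\Oh,\Gamma_a,h_a),\qquad\bs_a=\psi_a\bq_a .$$
The minimum is taken over the fields that equal an element of $[\Pol_r]^d$ on each connected component of $\omega_a\cap\Oh$, and $\bq_a$ is the minimizer. This is an unconstrained, strictly convex problem, so no inf-sup condition is involved. (Should there be infinitely many components, any near-minimizer among the fields using finitely many polynomials serves in the proofs.) For a small feature we set
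$$\eta_F^2=\min_{\bq\in[\Pol_r]^d}L(\bq;F,\partial F,\delta_F).$$

With $\bs_h=\sum_a\bs_a$, the components of the estimator are
\begin{gather*}
\E_\sigma=\|\bs_h+\nabla v_h\|_\Omega,\qquad \E_{\rm cut}^2=\sum_{a\text{ cut}}\eta_a^2,\\
\E_{\rm def}^2=\sum_{F\text{ small}}\big(\eta_F^2+\|\bs_h+\nabla v_h\|_F^2\big),\qquad
\E_{\rm alg}=\sup_{\phi_h}\frac{R_h(\phi_h)}{\|\nabla\phi_h\|_{\Omega_0}},
\end{gather*}
where $\phi_h$ runs over the piecewise affine functions in $V_h^0$. The last term vanishes if $v_h$ is the Galerkin solution on $\Oh$. Otherwise it costs one lowest-order solve on the uncut mesh. We write $\E=\E_\sigma+\E_{\rm cut}+\E_{\rm def}+\E_{\rm alg}$.

An element $K$ is \emph{near} a feature $F$ if $\omega_K$ meets $\overline F$. Put $O_K=\omega_K$ if $K$ is near some feature, and $O_K=K$ otherwise. The data oscillation is
$$\osc_K=h_K\min_{q\in\Pol_r}\|f-q\|_{O_K\cap\Oh},\qquad\osc^2=\osc(\T)^2=\sum_{K\in\T}\osc_K^2 .$$

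\section{\emph{A posteriori} error analysis}\label{s:an}
\begin{prop}[Reliability]\label{p:rel}
Under Assumption~\ref{a:1} there is $\alpha\lesssim1$ such that, for every mesh and every $v_h\in V_h$,
$$\|\nabla(u-v_h)\|_\Omega\le\E_\sigma+\alpha\,(\E_{\rm cut}+\E_{\rm def}+\E_{\rm alg}+\osc).$$
\end{prop}
\begin{proof}
Let $F$ be small, and let $\bq$ and $\phi\in H^1(F)$ be arbitrary, with $\phi$ of mean zero. Green's formula gives
$$(\bx,\nabla\phi)_F=(f-\nabla\cdot\bq,\phi)_F+\langle g+\bq\cdot\bn,\phi\rangle_{\gamma_{0,F}}-\langle g+\bq\cdot\bn,\phi\rangle_{\gamma_F}-(\nabla v_h+\bq,\nabla\phi)_F .$$
Taking for $\phi$ the mean-free part of $w_F-v_h$ and using Assumption~\ref{a:1}(ii), we obtain
\begin{equation}\label{e:xiF}
\|\bx\|_F\lesssim\eta_F .
\end{equation}
Next, for $\chi\in H^1(\Omega_0)$ supported in $\overline{\omega_a}$,
\begin{equation}\label{e:tr}
\|\chi\|_{\Gamma_h}^2\lesssim h_a^{-1}\|\chi\|_{\omega_a}^2+h_a\|\nabla\chi\|_{\omega_a}^2 .
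\end{equation}
On $\partial\Omega_0$ this is the usual trace inequality. On a resolved feature it follows from Assumption~\ref{a:1}(ii) and \eqref{e:res}, with norms over $F$ on the right. The features are disjoint, so these bounds can be summed.

Now let $\phi=Ee$. Let $c_a$ be its mean on $\omega_a$ if $a\notin\GD$, and $c_a=0$ otherwise. The Poincar\'e and Friedrichs inequalities give $\|\phi-c_a\|_{\omega_a}\lesssim h_a\|\nabla\phi\|_{\omega_a}$, and the Cl\'ement interpolant $\phi_h=\sum_ac_a\psi_a$ satisfies $\|\nabla\phi_h\|_{\Omega_0}\lesssim\|\nabla\phi\|_{\Omega_0}$. Define $r_a$ by
$$R_h(\psi_a\phi)=c_aR_h(\psi_a)-(\bs_a+\psi_a\nabla v_h,\nabla\phi)_{\omega_a\cap\Oh}+r_a .$$
At an uncut vertex, \eqref{e:unc} and Green's formula give $r_a=(\psi_a(f-\Pi f),\phi-c_a)_{\omega_a}$. At a cut vertex, Green's formula with $\chi=\psi_a(\phi-c_a)$ gives
$$r_a=(f-\nabla\cdot\bq_a,\chi)_{\omega_a\cap\Oh}+\langle g+\bq_a\cdot\bn,\chi\rangle_{\Gamma_a}-(\nabla v_h+\bq_a,(\phi-c_a)\nabla\psi_a)_{\omega_a\cap\Oh},$$
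so that $|r_a|\lesssim\eta_a\|\nabla\phi\|_{\omega_a}$ by \eqref{e:tr}. Summing over the vertices and using \eqref{e:R}, we find
$$\|\nabla e\|_\Omega^2=-(\bs_h+\nabla v_h,\nabla e)_\Omega-\sum_{F\text{ small}}(\bs_h+\nabla v_h+\bx,\nabla\phi)_F+R_h(\phi_h)+\sum_ar_a .$$
The first term is at most $\E_\sigma\|\nabla e\|_\Omega$. By \eqref{e:xiF} and the finite overlap of the patches, the others are $\lesssim(\E_{\rm def}+\E_{\rm alg}+\E_{\rm cut}+\osc)\|\nabla\phi\|_{\Omega_0}$. Finally, $\|\nabla\phi\|_{\Omega_0}\le C_E\|\nabla e\|_\Omega$.
\end{proof}

Efficiency rests on two lemmas, which are proved in Appendix~\ref{app:1}. Assumptions~\ref{a:1} and~\ref{a:2} are in force in both.

\begin{lemma}[Cut patches]\label{l:cut}
Let $\omega$ be a connected union of at most $n$ closed elements, let $h$ be their smallest diameter, and let
$$Q=\sum_{K\subset\omega}\Big(\|\bx\|_{\omega_K\cap\Oh}+h\min_{q\in\Pol_r}\|f-q\|_{\omega_K\cap\Oh}\Big).$$
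There are an open set $U\supset\omega\cap\overline{\Oh}$ with finitely many components and a function $p$, equal to an element of $\Pol_r$ on each of them, such that
$$h^{-1}\|v_h-p\|_{U\cap\Oh}+\|\nabla(v_h-p)\|_{U\cap\Oh}+h\|f+\Delta p\|_{U\cap\Oh}+h^{1/2}\|g-\partial_{\bn}p\|_{U\cap\Gamma_h}\lesssim Q .$$
The hidden constant also depends on $n$.
\end{lemma}

\begin{lemma}[Small features]\label{l:small}
If $F$ is small, then for every $f_0\in\Pol_r$
$$\eta_F+\delta_F^{1/2}\|g-\partial_{\bn}v_h\|_{\gamma_F}\lesssim\|\nabla e\|_{N_F\cap\Omega}+\delta_F\|f-f_0\|_{N_F},$$
where $\partial_{\bn}v_h$ is taken from the side of $\Omega$.
\end{lemma}

\begin{prop}[Efficiency]\label{p:eff}
Under Assumptions~\ref{a:1} and~\ref{a:2}, for every mesh, every $v_h\in V_h$, every vertex $a$ and every small feature $F$,
$$\eta_a\lesssim\sum_{K\subset\overline{\omega_a}}\big(\|\bx\|_{\omega_K\cap\Oh}+\osc_K\big),\qquad
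\|\bx\|_F\lesssim\eta_F\lesssim\|\nabla e\|_{N_F\cap\Omega}+\osc_{K(x_F)} .$$
Moreover,
$$\E\lesssim\|\nabla(u-v_h)\|_\Omega+\osc .$$
\end{prop}
\begin{proof}
The bounds for $F$ are \eqref{e:xiF} and Lemma~\ref{l:small}, with $f_0$ the polynomial that realizes $\osc_{K(x_F)}$. The sets $N_F\subset\omega_{K(x_F)}\cap\Oh$ are disjoint. Summing the squares of the bounds in Lemma~\ref{l:small} therefore gives
\begin{equation}\label{e:xi}
\|\bx\|_{\Oh}^2+\sum_{F\text{ small}}\eta_F^2\lesssim\|\nabla e\|_\Omega^2+\osc^2 .
\end{equation}
At a cut vertex, all elements of $\overline{\omega_a}$ are near a feature. We apply Lemma~\ref{l:cut} to $\omega=\overline{\omega_a}$ and take $\bq=-\nabla p$ in the definition of $\eta_a$.

At an uncut vertex we use the stability of patchwise equilibration \cite{BPS,EV20}. It bounds $\eta_a$, up to a constant, by the supremum of $R_h(\psi_a\phi)-(\psi_a(f-\Pi f),\phi)_{\omega_a}$ over $\phi\in H^1(\omega_a)$ with $\|\nabla\phi\|_{\omega_a}=1$. Here $\phi$ has mean zero if $a\notin\GD$, and otherwise vanishes on the Dirichlet faces containing $a$. By \eqref{e:R}, the supremum is $\lesssim\|\bx\|_{\omega_a}+h_a\|f-\Pi f\|_{\omega_a}$.

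Finally, $\|\bs_h+\nabla v_h\|_{\Oh}^2\lesssim\sum_a\eta_a^2$ and $\E_{\rm alg}\le\|\bx\|_{\Oh}$. The global bound now follows from \eqref{e:xi}.
\end{proof}

Since $v_h$ is arbitrary, the estimator can be evaluated on any refinement of $\T$ without recomputing $v_h$. This gives two statements without oscillation.

\begin{cor}\label{c:aux}
(a) Let Assumptions~\ref{a:1} and~\ref{a:2} hold and let $f|_\Omega\in\Pol_r$. Evaluate $\E$ on a refinement of $\T$ that resolves every feature in which this polynomial violates \eqref{e:comp}, and extend $f$ by the same polynomial to the other features. Then $\E\simeq\|\nabla(u-v_h)\|_\Omega$.

(b) Let only Assumption~\ref{a:1} hold and let $e\ne0$. After finitely many uniform refinements, all features are resolved and the computable criterion $\E_\sigma+\E_{\rm cut}+\osc\le\E_{\rm alg}$ is met. Whenever both conditions hold,
$$\E_{\rm alg}\le\|\nabla(u-v_h)\|_\Omega\le(1+2\alpha)\,\E_{\rm alg}.$$
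\end{cor}
\begin{proof}
In (a) we have $\osc=0$. In (b), once all features are resolved, $\Oh=\Omega$, $\E_{\rm def}=0$ and $\E_{\rm alg}\le\|\nabla e\|_\Omega$. The upper bound then follows from Proposition~\ref{p:rel}.

It remains to let the mesh size $h$ tend to zero. Clearly $\osc\to0$. Taking $\bq=0$ shows that $\E_{\rm cut}\to0$, because the measure of the union of the cut patches tends to zero. Integrating by parts in the supremum of the previous proof bounds $\sum_{a\text{ uncut}}\eta_a^2$ by the standard residual estimator of the fixed function $v_h$, which is $O(h)$. Thus $\E_\sigma\to0$. Proposition~\ref{p:rel} now gives $\liminf\E_{\rm alg}>0$, so the criterion is eventually met.
\end{proof}

If $f=g=0$, as in the experiments of \cite{BGV}, part (a) needs no refinement. In general, for the bisection meshes of Section~\ref{s:ad}, it needs $\lesssim\sum_F\log(2+\diam\Omega_0/\delta_F)$ additional elements, none of them fitted to a feature. For part (b) we claim no bound on the number of refinements.

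The next corollary says that neglecting all small features costs only a constant factor.
\begin{cor}\label{c:cea}
Under Assumptions~\ref{a:1} and~\ref{a:2}, let $u_h^\star\in V_h$ be the Galerkin solution on $\Oh$ with data satisfying \eqref{e:comp}. Then
$$\|\nabla(u-u_h^\star)\|_\Omega\lesssim\inf_{v\in V_h}\|\nabla(u-v)\|_\Omega+\osc .$$
\end{cor}
\begin{proof}
By \eqref{e:R}, $u_h^\star$ minimizes $\|\bx(v)\|_{\Oh}$ over $V_h$. Apply \eqref{e:xi}.
\end{proof}

\section{The adaptive strategy}\label{s:ad}
In this section Assumptions~\ref{a:1} and~\ref{a:2} hold, and every $\overline{\gamma_F}$ is connected. The meshes are the conforming newest vertex bisections of an initial mesh $\T_0$ that satisfies the matching condition of \cite{Stev}. The points $x_F$ avoid the faces of all these meshes, and constants may depend on $\T_0$. We use the following facts \cite{Stev,CKNS,GSS}.
\begin{itemize}
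\item The meshes are uniformly shape regular, and one refinement call splits an element into boundedly many.
\item Two meshes have a common refinement $\T\oplus\T^*$ with at most $\#\T+\#\T^*-\#\T_0$ elements.
\item Along any sequence of refinement calls starting from $\T_0$, the number of added elements is $\lesssim$ the total number of marked ones.
\end{itemize}
A feature is included in the geometry exactly when it is resolved.

\subsection{Solve}
Let $\mathcal G$ be the set of active elements that touch a feature, whether small or resolved. For $K\in\mathcal G$ we use the ghost penalty \cite{Bur}
$$s_K(v,w)=\sum_S\sum_{j=1}^r|K|^{(2j-1)/d}\big\langle[\partial_{\bn}^jv],[\partial_{\bn}^jw]\big\rangle_S .$$
Here $S$ runs over the relatively open faces of $K$ that meet $\Oh$, and $[\cdot]$ is the jump. Put $s_K=0$ for the other elements, $s=\sum_Ks_K$, and $\tn{v}^2=\|\nabla v\|_{\Oh}^2+s(v,v)$. We compute $u_h\in V_h$ with
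\begin{equation}\label{e:disc}
(\nabla u_h,\nabla\phi)_{\Oh}+s(u_h,\phi)=(f,\phi)_{\Oh}+\langle g,\phi\rangle_{\Gamma_h}\qquad\forall\phi\in V_h^0 .
\end{equation}
It is unique on the active elements. By \eqref{e:R} it minimizes $\J(v)=\|\bx(v)\|_{\Oh}^2+s(v,v)$, and
\begin{equation}\label{e:pyth}
\J(v)=\J(u_h)+\tn{v-u_h}^2\qquad\forall v\in V_h .
\end{equation}
The point of this formulation is that $\J$ decreases both when the mesh is refined and when a feature is included.

\subsection{Estimate}
Partition $\Gamma_h$ into sets $\Gamma_K\subset\overline K$, assigning points on a mesh face to the element on the side of $\Oh$. By \eqref{e:res} we can fix $C_\Lambda$ such that $|K|^{1/d}\le\frac12C_\Lambda\delta_F$ whenever $K$ touches a resolved feature $F$. For active $K$ and small $F$, set
\begin{align*}
\zeta_K(v)^2&=|K|^{2/d}\|f+\Delta v\|_{K\cap\Oh}^2+|K|^{1/d}\big(\|[\partial_{\bn}v]\|_{\partial K\cap\Oh}^2+\|g-\partial_{\bn}v\|_{\Gamma_K}^2\big)+s_K(v,v),\\
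\zeta_F(v)^2&=\eta_F(v)^2+C_\Lambda\delta_F\|g-\partial_{\bn}v\|_{\gamma_F}^2,
\end{align*}
and put $\zeta_K=0$ on inactive elements. Let $Z(v)^2$ be the sum of all these squares.

\subsection{Mark}
Including a feature has a cost, because the mesh must be refined down to its size. For small $F$, let $K_F$ be the smallest simplex of the bisection hierarchy that contains $x_F$ and has diameter larger than $\Lambda\delta_F$. Then $F$ becomes resolved exactly when $K_F$ is bisected.

Call a finite set $\mathcal M$ of simplices \emph{admissible} if each of its members is an element of $\T$ or a child of another member. Given $\theta\in(0,1]$, we choose an admissible $\mathcal M$ of minimal cardinality, up to a fixed factor, such that
\begin{equation}\label{e:mark}
\sum_{K\in\mathcal M\cap\T}\zeta_K(u_h)^2+\sum_{F\text{ small},\,K_F\in\mathcal M}\zeta_F(u_h)^2\ge\theta\,Z(u_h)^2 .
\end{equation}
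This is D\"orfler marking on a tree, in the spirit of \cite{BD}. A minimal set can be found by dynamic programming on the finite forest formed by $\T$ and the chains leading to the simplices $K_F$.

\subsection{Refine}
We bisect the members of $\mathcal M$, parents first, and restore conformity after each call. Repeating the four steps gives meshes $\T_\ell$, solutions $u_\ell$ and values $Z_\ell=Z(u_\ell)$. The loop stops if $Z_\ell=0$.

\subsection{Convergence}
Primes denote objects on a refinement $\T'$ of $\T$. Let $\mathcal N$ be the set of features that are small in $\T$ and resolved in $\T'$. Let $\mathcal R\subset\T$ consist of the refined elements and two layers of their neighbors. Every element touching some $F\in\mathcal N$ touches the refined element $K(x_F)$, and so belongs to $\mathcal R$. The next two lemmas are proved in Appendix~\ref{app:2}.

\begin{lemma}\label{l:ax}
For $v,w\in V_h$, and with $X^2=\sum_{K\in\mathcal R}\zeta_K(u_h)^2+\sum_{F\in\mathcal N}\zeta_F(u_h)^2$:

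(a) $|Z(v)-Z(w)|\lesssim\tn{v-w}$;

(b) $Z'(v)^2\le Z(v)^2-(1-2^{-1/d})\big(\sum_{K\in\T\setminus\T'}\zeta_K(v)^2+\sum_{F\in\mathcal N}\zeta_F(v)^2\big)$;

(c) $\J'(u_h')+\tn{u_h'-u_h}'^{\,2}\le\J(u_h)\lesssim Z(u_h)^2$;

(d) $\tn{u_h'-u_h}'\lesssim X$.
\end{lemma}

\begin{lemma}\label{l:cmp}
Every mesh $\T$ has a refinement $\T'$ with $\#\T'\lesssim\#\T$ and
$$Z'(u_h')\lesssim\inf_{v\in V_h}\|\nabla(u-v)\|_\Omega+\osc(\T).$$
\end{lemma}

The benchmark is best approximation on the exact geometry, with all features included at no cost and no stabilization:
$$A_\beta=\sup_{n\in\mathbb N_0}\ (n+1)^\beta\min_{\#\T-\#\T_0\le n}\Big(\inf_{v\in V_h}\|\nabla(u-v)\|_\Omega+\osc(\T)\Big).$$

\begin{prop}[Optimal convergence]\label{p:opt}
For every $\theta\in(0,1]$ there are $C>0$ and $q<1$ such that $Z_{\ell+j}\le Cq^jZ_\ell$ for all $\ell,j\ge0$. There is $\theta_0>0$ such that, for $\theta\le\theta_0$ and every $\beta>0$,
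$$\|\nabla(u-u_\ell)\|_\Omega\lesssim Z_\ell\le C_\beta\,(A_\beta+Z_0)\,(\#\T_\ell-\#\T_0+1)^{-\beta}.$$
The constants $C$, $q$, $\theta_0$ and $C_\beta$ do not depend on the number, sizes or positions of the features. The same bound holds for the error of the unstabilized solution of Corollary~\ref{c:cea} on $\T_\ell$.
\end{prop}
\begin{proof}
We follow the scheme of \cite{CKNS,CFPP}. Write $\J_\ell=\J(u_\ell)$. The squared errors of $u_\ell$ and of the unstabilized solution are both at most $\J_\ell$, and $\J_\ell\lesssim Z_\ell^2$ by Lemma~\ref{l:ax}(c).

By parts (a)--(c) of that lemma, \eqref{e:mark} and Young's inequality, there are $q_1<1$ and $C_1>0$ with
$$Z_{\ell+1}^2+C_1\J_{\ell+1}\le q_1Z_\ell^2+C_1\J_\ell .$$
Since $\J_\ell\lesssim Z_\ell^2$, the quantity $Z_\ell^2+C_1\J_\ell\simeq Z_\ell^2$ contracts. This proves linear convergence. Parts (a)--(c) also show that $Z'(u_h')\lesssim Z(u_h)$ for every refinement $\T'$ of any mesh $\T$.

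Suppose now that $Z'(u_h')\le\frac12Z(u_h)$. The indicators of $u_h$ outside $\mathcal R$ and $\mathcal N$ are the same on both meshes. By (a) and (d),
$$Z(u_h)\le X+Z'(u_h)\le\tfrac12Z(u_h)+C_2X .$$
Thus $X^2\ge\theta_0Z(u_h)^2$ with $\theta_0=(2C_2)^{-2}$. The simplices bisected between $\T$ and $\T'$, together with $\mathcal R$, form an admissible set. It contains $K_F$ for all $F\in\mathcal N$ and has $\lesssim\#\T'-\#\T$ members. For $\theta\le\theta_0$ it satisfies \eqref{e:mark}, so $\#\mathcal M\lesssim\#\T'-\#\T$.

Let $M=A_\beta+Z_0$ be finite, and note that $Z_\ell\lesssim M$. For each $n$, Lemma~\ref{l:cmp} provides a mesh $\T^*$ with $\#\T^*\lesssim n+1$ on which the estimator is $\lesssim M(n+1)^{-\beta}$. The same bound holds on $\T'=\T_\ell\oplus\T^*$. We can therefore achieve $Z'(u_h')\le\frac12Z_\ell$ with $n+1\lesssim(M/Z_\ell)^{1/\beta}$, and hence $\#\mathcal M_\ell\lesssim(M/Z_\ell)^{1/\beta}$. The closure estimate and linear convergence give
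$$\#\T_\ell-\#\T_0+1\lesssim1+\sum_{j<\ell}(M/Z_j)^{1/\beta}\lesssim(M/Z_\ell)^{1/\beta}.\qedhere$$
\end{proof}

\section{Examples}\label{s:ex}
Both examples concern the estimator of \cite{BGV}, with $g_{\mathrm D}=0$ and no feature included.

\subsection{Example 1: many features}
Let $\Omega_0=(0,1)^2$, $\GD=\partial\Omega_0$ and $f=0$ in $\Omega_0$, and fix the mesh. Remove a square of side $1/(4n)$ from the center of each cell of the uniform $n\times n$ grid, and set $g=1$ on its boundary. Assumptions~\ref{a:1} and~\ref{a:2} hold uniformly in $n$.

The discrete solution and its reconstructed flux vanish. Each feature contributes $n^{-2}\log n$ to the square of the estimator, which is therefore of order $\sqrt{\log n}$. On the other hand, testing \eqref{e:pb} with a fixed nonnegative bump function gives $\|\nabla u\|_\Omega\gtrsim n$. So that estimator is not reliable uniformly in the number of features.

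\subsection{Example 2: zero error}
Let a feature contain two adjacent elements. A dimension count gives a nonzero piecewise $\Pol_r$ function $f$, supported on these elements and orthogonal to all continuous piecewise $\Pol_r$ functions. With $g=0$ we have $u=0$ and $u_h^\star=0$, so the error and the oscillation on $\Omega$ vanish. The flux of \cite{BGV} has divergence $f\ne0$, so the estimator is positive. It is therefore not efficient in general.

\section{Conclusions}
We have obtained an equilibrated flux estimator of the overall error that is reliable and efficient, uniformly in the features and in the cuts, and an adaptive strategy with optimal rates.

Several limitations remain. The constant $\alpha$ involves the extension constant, and the dependence of the constants on $r$ is not tracked. Without Assumption~\ref{a:2}, the two-sided bound needs an auxiliary refinement whose depth we do not control. Proposition~\ref{p:opt} concerns a loop with a ghost penalty, residual indicators and tree marking, and its benchmark includes the oscillation of the extension \eqref{e:comp}. We have not proved convergence of the precise loop of \cite{BGV}. Positive and Dirichlet features are not covered.

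\appendix
\section{Proofs of Lemmas \ref{l:cut} and \ref{l:small}}\label{app:1}
We say that a domain \emph{is an epigraph} in a ball if it coincides there, after a rotation, with $\{x_d>\varphi(x')\}$, where $\varphi$ has Lipschitz constant $L\lesssim1$. We use three geometric facts.

(G1) Each element $T$ contains a ball $B_T$ of radius $\simeq h_T$. Each interior face $T$ carries such a ball, centered on $T$ and contained in the two adjacent closed elements. Each boundary face $T$ contains such a ball of dimension $d-1$. By convexity, these inclusions survive when $B_T$ is shrunk by a homothety centered at any point of $\overline T$.

(G2) Let $x_0\in\overline D$, and let $D$ be an epigraph in $B(x_0,C_*\rho)$, where $C_*=16(L+1)$. Let $B^*$ be the ball of radius $\rho$ centered at $x_0+12(L+1)\rho\,\bm e_d$. Then the convex hull of $B^*$ and any point of $D\cap B(x_0,4\rho)$ lies in $D\cap B(x_0,C_*\rho)$.

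(G3) For $x_0\in\overline K\cap\overline{\Oh}$ and small $c$, the domain $\Oh$ is an epigraph in $B(x_0,ch_K)$. If the ball meets no resolved feature, then $\Oh=\Omega_0$ there. If it meets a resolved feature $F$, then $h_K\lesssim\delta_F$ by \eqref{e:nb} and \eqref{e:res}, and $\dist(x_0,\gamma_F)\lesssim ch_K$. In that case the part of the ball in $\Omega_0$ lies in $N_F$, and Assumption~\ref{a:2}(ii) applies.

The next two lemmas are variants of the bubble function technique \cite{Ver}. The first has an $L^1$ average on the right, which is what allows us to use the maximal theorem.

\begin{lemma}\label{l:two}
Let $B\subset\Oh$ be a ball of radius $t$. Suppose that a hyperplane through its center splits it into two halves on which $v_h$ equals $q$ and $q'\in\Pol_r$. Then, for $f_0\in\Pol_r$ and $\lambda\ge1$,
$$\sup_{\lambda B}\big(t^{-1}|q-q'|+|\nabla(q-q')|+t|f_0+\Delta q|\big)\le\frac{C_\lambda}{|B|}\int_B\big(|\bx|+t|f-f_0|\big).$$
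\end{lemma}
\begin{proof}
After a rigid motion and scaling, $B$ is the unit ball and the hyperplane is fixed. On the finite-dimensional space of pairs $(v_h|_B,f_0)$, consider the seminorm
$$\sup\big\{(f_0,\phi)_B-(\nabla v_h,\nabla\phi)_B:\ \phi\in C_c^\infty(B),\ |\nabla\phi|\le1\big\}.$$
By \eqref{e:R} it is at most $\int_B(|\bx|+|f-f_0|)$. If it vanishes, then $-\Delta v_h=f_0$ in $B$ in the sense of distributions. In that case $v_h$ is analytic in $B$, so $q=q'$ and $f_0+\Delta q=0$. Thus the left-hand side is a seminorm vanishing on the kernel of the first one, and is bounded by a multiple of it.
\end{proof}

\begin{lemma}\label{l:face}
Let $D\in\{\Omega,\Oh\}$ be an epigraph in $B=B(x_0,4\rho)$. Let $\Sigma$ be a Neumann face of the mesh or a face from Assumption~\ref{a:2}(iii). Suppose that $\Sigma$ meets $B(x_0,\rho)$, that $\diam\Sigma\gtrsim\rho$, and that $\Sigma\cap B\subset\partial D$. Then, for $p\in\Pol_r$ and $\lambda\ge1$,
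$$\rho^{1/2}\|g-\partial_{\bn}p\|_{\Sigma\cap B(x_0,\lambda\rho)}\le C_\lambda\big(\|\bx\|_{B\cap D}+\|\nabla(v_h-p)\|_{B\cap D}+\rho\|f+\Delta p\|_{B\cap D}\big).$$
\end{lemma}
\begin{proof}
In both cases $\Sigma=\Phi(\hat S)$, and $\pi=W\cdot(g-\partial_{\bn}p)\circ\Phi$ is a polynomial of bounded degree. Choose a ball $\hat B\subset\hat S$ of radius $\simeq\rho/\diam\Sigma$ with $\Phi(\hat B)\subset B(x_0,2\rho)$, and put $M=\sup_{\hat B}|\pi|$. By equivalence of norms for polynomials, the left-hand side is at most $C_\lambda\rho^{d/2}M$.

Let $b$ be a standard bump function in $\hat B$. Regard $(b\pi)\circ\Phi^{-1}$ as a function of $x'$. The projection of $\Phi(\hat B)$ is open by invariance of domain, so the extension of this function by zero is Lipschitz. Multiply it by a cutoff in $x_d-\varphi(x')$ of width $\rho$. The result $\phi$ is supported in $B$, with $|\phi|+\rho|\nabla\phi|\lesssim M$. By \eqref{e:pb} or \eqref{e:R}, and Green's formula,
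$$\rho^{d-1}M^2\lesssim\langle g-\partial_{\bn}p,\phi\rangle_\Sigma=(\bx+\nabla(v_h-p),\nabla\phi)_D-(f+\Delta p,\phi)_D .$$
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:cut}]
\emph{Step 1: one ball.} Let $K\subset\omega$, $x_0\in\overline K\cap\overline{\Oh}$ and $\rho=\epsilon h$. Fix $\epsilon$ so small that \eqref{e:nb} and (G3) apply to $B(x_0,C_*\rho)$. Let $f_0\in\Pol_r$ be the best approximation of $f$ on $\omega_K\cap\Oh$. Put $\Theta=|\bx|+h|f-f_0|$ on that set and $\Theta=0$ elsewhere, so that $\|\Theta\|_{\mathbb R^d}\lesssim Q$. By (G1), the ball $B^*$ of (G2) contains a ball $B^{**}$ of comparable radius that lies in a single element. Let $y$ be its center and $p_0$ the polynomial of $v_h$ there.

For almost every $x\in\Oh\cap B(x_0,4\rho)$, the segment $[x,y]$ avoids the $(d-2)$-skeleton of the mesh. It passes through boundedly many elements, each of them once by convexity. Let $q_0,\dots,q_J=p_0$ be the corresponding polynomials of $v_h$. Let $z_j$ be the point where the segment crosses the $j$th face, and let $t_j=|z_j-x|$.

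By (G2), a ball about $z_j$ of radius $\simeq t_j$ lies in $\omega_K\cap\Oh$. By (G1) it contains a ball $B_j$ of radius $\simeq t_j$, centered on that face and contained in the two adjacent elements. Thus $x\in\lambda B_j$ with $\lambda\lesssim1$, and Lemma~\ref{l:two} gives
$$h^{-1}|(q_j-q_{j-1})(x)|+|\nabla(q_j-q_{j-1})(x)|\lesssim\frac1{|B_j|}\int_{B_j}\Theta\lesssim\mathsf M\Theta(x),$$
where $\mathsf M$ is the Hardy--Littlewood maximal operator. Summing over $j$ yields the pointwise bound
$$h^{-1}|(v_h-p_0)(x)|+|\nabla(v_h-p_0)(x)|\lesssim\mathsf M\Theta(x).$$
Since $\mathsf M$ is bounded on $L^2(\mathbb R^d)$ \cite{Stein},
$$h^{-1}\|v_h-p_0\|_{\Oh\cap B(x_0,4\rho)}+\|\nabla(v_h-p_0)\|_{\Oh\cap B(x_0,4\rho)}\lesssim Q .$$
Lemma~\ref{l:two} in $B^{**}$, with $q=q'=p_0$, gives $h\|f+\Delta p_0\|_{\Oh\cap B(x_0,4\rho)}\lesssim Q$.

The set $\Gamma_h\cap B(x_0,\rho)$ is covered by boundedly many faces to which Lemma~\ref{l:face} applies. These are mesh faces if $B(x_0,4\rho)$ meets no resolved feature, and the faces of Assumption~\ref{a:2}(iii) otherwise. Hence $h^{1/2}\|g-\partial_{\bn}p_0\|_{\Gamma_h\cap B(x_0,\rho)}\lesssim Q$.

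\emph{Step 2: gluing.} Cover $\omega\cap\overline{\Oh}$ by boundedly many balls $B(x_i,\rho)$ centered in this set. Let $U$ be their union and let $p_i$ be the polynomials from Step 1. If two of these balls intersect, then $B(x_j,\rho)\subset B(x_i,4\rho)$. The set $B(x_j,\rho)\cap\Oh$ contains a ball of radius $\simeq h$ by (G2), and both polynomials approximate $v_h$ there. Therefore $|p_i-p_j|\lesssim h^{1-d/2}Q$ on $U$, with the corresponding bounds for the derivatives.

The same bounds follow for any two balls in one component of $U$. On each component we let $p$ be one of its polynomials $p_i$. Since $|\Gamma_h\cap U|\lesssim h^{d-1}$, the estimates of Step 1 carry over to $p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:small}]
Let $Q$ be the right-hand side. Let $N^0$ be the component of $\{x\in\Omega_0:\dist(x,F)<\kappa\delta_F/2\}$ that contains $F$. Consider an element or face $T$ whose closure contains a point $z\in\overline{N^0}$. Its size is comparable to $h_{K(x_F)}>\Lambda\delta_F$.

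For $\Lambda_0$ large, $T\cap\frac12B_T$ contains a point at distance at least $\delta_F$ from $F$. Shrink the ball of half the radius of $B_T$ about this point towards $z$, until its center $y_T$ is at distance $\frac34\kappa\delta_F$ from $F$. Since $|y_T-z|\ge\kappa\delta_F/4$, the shrunken ball has radius $\gtrsim\delta_F$. Reducing the radius further, we obtain a ball as in (G1), of radius $\simeq\delta_F$, that avoids $\overline F$. If $T$ is an element or an interior face, this ball lies in $N_F\cap\Omega$, where $\bx=\nabla e$.

Boundedly many elements meet $N^0$, and any two are linked through faces meeting $N^0$. Let $p$ be the polynomial of $v_h$ on one of them and $q$ the polynomial on any other. Lemma~\ref{l:two}, applied in the balls just found, gives
\begin{equation}\label{e:sup}
\sup_{B(x_F,2\delta_F)}\big(|\nabla(q-p)|+\delta_F|f_0+\Delta p|\big)\lesssim\delta_F^{-d/2}Q .
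\end{equation}
Hence $\|\nabla(v_h-p)\|_{N^0}+\delta_F\|f+\Delta p\|_{N^0}\lesssim Q$.

We now apply Lemma~\ref{l:face} with $D=\Omega$, $\rho=\epsilon\delta_F$, $\epsilon$ small, and $\lambda\rho=2\delta_F$. For a face $\Sigma$ meeting $\gamma_F$, we take $x_0\in\Sigma\cap\gamma_F$. Then $\Omega\cap B(x_0,4\rho)\subset N^0$ by (G2). For a mesh face $T$ overlapping $\gamma_{0,F}$, we take $x_0=y_T$. Then $\Omega\cap B(x_0,4\rho)$ is a half-ball in the adjacent element, to which \eqref{e:sup} applies. Altogether, $\delta_F^{1/2}\|g-\partial_{\bn}p\|_{\partial F}\lesssim Q$.

The choice $\bq=-\nabla p$ now bounds $\eta_F$. The remaining term is bounded by \eqref{e:sup} and $|\gamma_F|\lesssim\delta_F^{d-1}$.
\end{proof}

\section{Proofs of Lemmas \ref{l:ax} and \ref{l:cmp}}\label{app:2}
Let $I:H^1_{0,\GD}(\Omega_0)\to V_h^0$ be the Scott--Zhang projection \cite{SZ}. We first need a discrete extension.

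\begin{lemma}\label{l:ext}
For every $v\in V_h^0$ there is $\tilde v\in V_h^0$, equal to $v$ on the active elements, with $\|\nabla\tilde v\|_{\Omega_0}\lesssim\tn v$.
\end{lemma}
\begin{proof}
For $w\in V_h^0$ and active $K$ we claim that
\begin{equation}\label{e:gp}
\|w\|_K^2\lesssim\|w\|_{\omega_K\cap\Oh}^2+h_K^2\sum_{K'\subset\omega_K}s_{K'}(w,w).
\end{equation}
Follow a segment from $K\cap\Oh$ to the ball $B^{**}$, as in the proof of Lemma~\ref{l:cut}. Stop at the element containing $B^{**}$, or earlier at the first element outside $\mathcal G$, which lies entirely in $\Oh$. The norm of $w$ on the last element is bounded by the first term of \eqref{e:gp}. Each face crossed before is penalized, and Taylor's formula bounds the jump polynomial across it by the second term. This proves \eqref{e:gp}.

Let $\phi=v$ in $\Oh$ and $\phi=E(v|_\Omega)$ in the resolved features, so that $\|\nabla\phi\|_{\Omega_0}\lesssim\|\nabla v\|_{\Oh}$. Give $\tilde v$ the values of $v$ at the Lagrange nodes of active elements, and those of $I\phi$ at the other nodes. With $w=v-I\phi$, inverse estimates and \eqref{e:gp} give
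$$\|\nabla(\tilde v-I\phi)\|_{\Omega_0}^2\lesssim\sum_{K\text{ active}}h_K^{-2}\|w\|_K^2\lesssim\sum_Kh_K^{-2}\|\phi-I\phi\|_K^2+s(v,v)+\|\nabla I\phi\|_{\Omega_0}^2\lesssim\tn v^2 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:ax}]
(a) For the element indicators, use inverse estimates on whole elements, the bound $|\Gamma_K|\lesssim h_K^{d-1}$ from \eqref{e:tr}, and Lemma~\ref{l:ext}. The quantity $\eta_F$ is $1$-Lipschitz with respect to $\|\nabla\cdot\|_F$. Every element touching a small feature contains a ball of radius $\simeq\delta_F$ in $N_F$. Hence $\delta_F\|\partial_{\bn}(v-w)\|_{\gamma_F}^2\lesssim\|\nabla(v-w)\|_{N_F}^2$, and these bounds can be summed.

(b) We have $\Oh'\subset\Oh$, and $v$ has no jumps on faces inside an old element. A penalized face of a child that lies in a face of its parent lies in a penalized face of the parent. Bisection reduces all weights by at least the factor $2^{-1/d}$. The only new terms are the residuals on $\gamma_F$ for $F\in\mathcal N$. By the choice of $C_\Lambda$ they add up to at most $\frac12\zeta_F(v)^2$, while $\zeta_F(v)^2$ leaves the sum. The other $\zeta_F$ are unchanged.

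(c) The same observations give $\J'(u_h)\le\J(u_h)$. The first inequality then follows from \eqref{e:pyth} on $\T'$.

From now on $R_h$ and $\bx$ refer to $v_h=u_h$, so that \eqref{e:disc} reads $R_h=s(u_h,\cdot)$ on $V_h^0$. Let $\phi\in H^1_{0,\GD}(\Omega_0)$. We integrate by parts on each $K\cap\Oh$ and use \eqref{e:tr}, applied to the products $\psi_a(\phi-I\phi)$. This gives
\begin{equation}\label{e:resid}
|R_h(\phi-I\phi)|\lesssim\Big(\sum_{K:\ \phi\ne I\phi\text{ on }K}\zeta_K(u_h)^2\Big)^{1/2}\|\nabla\phi\|_{\Omega_0}.
\end{equation}
For $\phi=E(u-u_h)$, identity \eqref{e:R} becomes
$$\|\nabla(u-u_h)\|_\Omega^2=R_h(\phi-I\phi)+s(u_h,I\phi)-\sum_{F\text{ small}}(\bx,\nabla\phi)_F .$$
By \eqref{e:resid}, an inverse estimate and \eqref{e:xiF}, the right-hand side is $\lesssim Z(u_h)\|\nabla\phi\|_{\Omega_0}$. The other parts of $\J(u_h)$ are bounded by \eqref{e:xiF} and by the definition of $Z$.

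(d) Let $\phi$ be the extension of $u_h'-u_h$ given by Lemma~\ref{l:ext} on $\T'$. Using \eqref{e:disc} on both meshes and \eqref{e:R},
$$\tn{u_h'-u_h}'^{\,2}=R_h(\phi-I\phi)+\big[s(u_h,I\phi)-s'(u_h,\phi)\big]-\sum_{F\in\mathcal N}(\bx,\nabla\phi)_F .$$
We have $I\phi=\phi$ on every element that touches no refined element. So only elements of $\mathcal R$ appear in \eqref{e:resid}, and the contributions to the bracket cancel outside $\mathcal R$. Within $\mathcal R$, the penalty of $u_h$ on $\T'$ is at most its penalty on $\T$. Each of the three terms is therefore $\lesssim X\|\nabla\phi\|_{\Omega_0}\lesssim X\,\tn{u_h'-u_h}'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:cmp}]
\emph{Step 1: connectivity.} On any mesh, two points $x,y\in\overline{\Oh}$ lie in a connected subset of $\overline{\Oh}$ of diameter $\lesssim|x-y|$. To see this, join them by a curve in $\Omega_0$, up to its endpoints, of length $\lesssim|x-y|$. Suppose it enters a resolved feature with $\delta_F$ larger than a suitable multiple of $|x-y|$. Then both points lie well inside one ball of Assumption~\ref{a:2}(ii), and (G2) joins them. Otherwise, remove the parts of the curve inside resolved features, and add the connected sets $\overline{\gamma_F}$ of those features.

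\emph{Step 2: local polynomials.} Let $\T'$ result from $k$ refinement calls in which all elements are marked. Then $\#\T'\lesssim\#\T$ and $\osc(\T')\lesssim\osc(\T)$, with constants depending on $k$. Fix $v\in V_h$ and put $\varepsilon=\|\nabla(u-v)\|_\Omega+\osc(\T)$. By \eqref{e:xi} on $\T'$, the field $\bx=\bx(v)$ satisfies $\|\bx\|_{\Oh'}\lesssim\varepsilon$.

Let $K\in\T'$ be active and near a feature $F$. Choose $T\in\T$ whose closure contains a point of $\omega_K\cap\overline F$, so that $h_K\lesssim2^{-k/d}h_T$. Let $\omega_K^+$ be the union of the patches of the elements in $\omega_K$. By Step 1, $\omega_K^+\cap\overline{\Oh'}$ lies in a connected subset of $\overline{\Oh'}$ of diameter $\lesssim h_K$. The last two constants do not depend on $k$.

By \eqref{e:nb} we can therefore fix $k\lesssim1$ such that the elements of $\T'$ meeting this subset lie in $\omega_T$, together with their patches. There are boundedly many of them. We apply Lemma~\ref{l:cut} on $\T'$ to their union. The connected subset lies in one component of $U$. Hence a \emph{single} polynomial $p_K$ satisfies the bounds of that lemma on $\omega_K^+\cap\Oh'$ and $\omega_K^+\cap\Gamma_h'$, with right-hand side
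$$Q_K=\|\bx\|_{\omega_T\cap\Oh'}+\osc_T,\qquad\sum_KQ_K^2\lesssim\varepsilon^2 .$$
If two such elements $K$ and $K'$ touch, then $\omega_{K'}\cap\Oh'$ lies in $\omega_K^+$ and contains a ball of radius $\simeq h_K$. Thus
\begin{equation}\label{e:pp}
|p_K-p_{K'}|\lesssim h_K^{1-d/2}(Q_K+Q_{K'})\quad\text{on }\omega_K .
\end{equation}

\emph{Step 3: a competitor.} Define $v'\in V_h'$ by its values at the Lagrange nodes $z$. Suppose that $z\notin\GD$ belongs to an active element, and that all active elements containing $z$ are in $\mathcal G'$. Then we set $v'(z)=p_K(z)$ for one such element $K$. Otherwise we set $v'(z)=v(z)$. In particular, $v'=v$ on the active elements outside $\mathcal G'$.

Let $K$ be active and near a feature, and let $\widetilde Q_K$ be the sum of the $Q_{K'}$ over $K$ and its neighbors of the same kind. We claim that
\begin{equation}\label{e:vp}
|v'-p_K|\lesssim h_K^{1-d/2}\widetilde Q_K\quad\text{on }K .
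\end{equation}
It suffices to check the nodes. At a modified node this is \eqref{e:pp}. An unmodified node lies in an element of $\omega_K$ whose intersection with $\Oh'$ contains a ball of radius $\simeq h_K$. For Dirichlet nodes this follows from Assumption~\ref{a:2}(i) and \eqref{e:res}; the other unmodified nodes lie in an element contained in $\Oh'$. Equivalence of norms for the polynomial $v-p_K$ on that element proves \eqref{e:vp}.

For $K\in\mathcal G'$, the bounds for $p_K$, \eqref{e:pp}, \eqref{e:vp} and inverse estimates show that $\|\nabla(v'-v)\|_{K\cap\Oh'}+\zeta_K'(v')$ is $\lesssim$ the sum of the $\widetilde Q_{K'}$ over $K$ and its active neighbors. For an active element outside $\mathcal G'$, jumps across faces shared with $\mathcal G'$ are controlled by the penalty just estimated. Its other terms involve only $v$, and the standard bubble function estimates \cite{Ver} bound them by local norms of $\bx$ and by the oscillation.

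It follows that $\|\nabla(u-v')\|_\Omega\lesssim\varepsilon$. Lemma~\ref{l:small} applied to $v'$ then bounds the feature indicators. Therefore $Z'(v')^2+\J'(v')\lesssim\varepsilon^2$, and Lemma~\ref{l:ax}(a) with \eqref{e:pyth} gives
$$Z'(u_h')\lesssim Z'(v')+\J'(v')^{1/2}\lesssim\varepsilon .\qedhere$$
\end{proof}

\end{document}
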